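\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{On the Codimension of Singular Fibers of Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of first-order Lagrangian deformations of a singular fiber of a pyramidal holomorphic integrable system equals the first Betti number of its Milnor fiber. This answers a question of Colin de Verdi\`ere for such systems, in any number of degrees of freedom. We deduce that the Lagrangian deformations of the fiber are unobstructed, and that in two degrees of freedom all cohomology modules of the Lagrangian de Rham complex are free.
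\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
All spaces and maps in this paper are complex analytic.

\subsection{Overview}\label{sec0.1}
Let $M=(\C^{2n},0)$, with its standard symplectic form $\omega$. An \emph{integrable system} is a germ
\[
f=(f_1,\dots,f_n):M\rightarrow(\C^n,0),\qquad \{f_i,f_j\}=0,
\]
whose fiber $L=f^{-1}(0)$ has dimension $n$. Let $L_k\subset L$ be the set of points where $df$ has rank $k$. The system is called \emph{pyramidal} if $\dim L_k\leq k$ for all $k$. This means that $L$ is made up of finitely many orbits of the Hamiltonian flows. It is the standard replacement for the condition of having an isolated singularity, to which it reduces when $n=1$; see \cite{SvS1}, \cite{Ga}.

A Lagrangian deformation of $L$ is a flat deformation whose ideal is closed under the Poisson bracket. Following Colin de Verdi\`ere \cite{CdV}, the \emph{codimension} $\mu(L)$ is the dimension of the space of first-order Lagrangian deformations, modulo those induced by Hamiltonian vector fields. This space is the first cohomology group $H^1(\cC_L)$ of the Lagrangian de Rham complex of Sevenheck and van Straten \cite{SvS1}. The complex has a relative version, whose cohomology groups $H^k(f)$ are modules over $\cO_{\C^n,0}$. The module $H^1(f)$ classifies the first-order deformations in which the functions $f_i$ continue to commute. We recall the definitions in Section \ref{sec1.1}.

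Let $F$ be the Milnor fiber of $f$, that is, the part of a nearby smooth fiber inside a small ball. Our main theorem reads as follows.

\begin{thm}\label{main}
Let $f$ be a pyramidal integrable system. Then
\[
\mu(L)=b_1(F).
\]
Moreover:
\begin{enumerate}
\item The module $H^1(f)$ is free, the restriction map $H^1(f)\rightarrow H^1(\cC_L)$ is surjective, and $H^2(f)$ is reflexive.
\item Every Lagrangian deformation of $L$ over a local Artin $\C$-algebra is cut out by commuting functions. There is a formal semi-universal Lagrangian deformation of $L$, and its base is smooth of dimension $b_1(F)$.
\item If $n=2$, then $H^k(f)$ is free and $\dim H^k(\cC_L)=b_k(F)$ for every $k$.
\end{enumerate}
\end{thm}

No homogeneity, algebraicity or non-degeneracy is assumed. The theorem addresses the following questions, which we state in our notation.

\begin{question}[\cite{CdV}; see also \cite{SvS2}, \cite{GvS2}]\label{question}
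Does $\mu(L)$ equal $b_1(F)$? Are the Lagrangian deformations of $L$ unobstructed? Are the modules $H^k(f)$ free?
\end{question}

For $n=1$, the module $H^1(f)$ is the Brieskorn lattice, and the answers follow from the theorems of Brieskorn and Sebastiani \cite{Br}, \cite{Se}. For general $n$, the finiteness of the cohomology groups is due to Sevenheck and van Straten \cite{SvS1}, and in the relative case to Garay \cite{Ga}. The closest earlier result is that of Garay and van Straten \cite{GvS1}. They obtain $\mu(L)=b_1(F)$ under the hypothesis that $L$ has an infinitesimally versal deformation over a smooth base, which presupposes that there are no obstructions. The freeness of $H^1(f)$ alone also appears in their work \cite{GvS2}, while the absence of torsion in $H^2(f)$ enters there as a hypothesis that is checked in examples. The new point in Theorem \ref{main} is that every class on the singular fiber comes from the total space.

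Thus we answer the first two parts of Question \ref{question} for all pyramidal integrable systems, and the third part for $n=2$. We do not prove that $H^k(f)$ is free when $n\geq 3$ and $k\geq2$. We also do not treat Lagrangian complete intersections that are not fibers of integrable systems.

The inequality $\mu(L)\geq b_1(F)$ is a semicontinuity statement. For the opposite one, we regard a deformation as a relative $1$-form on a smoothing of $L$, and we filter these forms by their pole order on a resolution, as Varchenko does for isolated singularities \cite{Va}. Along the singularities of codimension one, each deformation then has a leading term. It is either a closed logarithmic form or a class in $H^1(\cO)$. The main work is to show that both kinds of leading terms extend, as classes of nearby cycles, across the singularities of codimension two. Our use of $H^1(\cO)$ on a cyclic cover is modeled on Esnault \cite{Es} and Greuel--Steenbrink \cite{GS}. Our treatment of forms is related to the extension theorem of van Straten and Steenbrink \cite{vSS}.

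\subsection{Outline of the Paper}
In Section \ref{sec1} we recall the Lagrangian de Rham complex and choose a one-parameter smoothing of $L$. In Section \ref{sec2} we describe its nearby cycles on an equivariant model and bound the poles of the complex there. The two extension results are proved in Section \ref{sec3}. They give the upper bound for $\mu(L)$ in Section \ref{sec4.1}, and Theorem \ref{main} is deduced in Section \ref{sec4.2}. Section \ref{sec4.3} contains two examples. The second one shows that the pyramidal hypothesis cannot be dropped.

\section{The Lagrangian de Rham Complex}\label{sec1}
From now on $f$ is a pyramidal integrable system, except in Example \ref{ex2}. We use the same letter for a germ and for a small representative of it.

\subsection{The Complex and its Finiteness}\label{sec1.1}
The fiber $L$ is a complete intersection, so $f$ is flat. The smooth open set $L_n$ is dense, so $L$ is reduced. Let $D_i=\{f_i,-\}$ be the Hamiltonian vector fields. They commute with each other and annihilate the $f_j$. Set
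\[
\cC_f^\bullet=\cO_M\otimes\textstyle\bigwedge^\bullet(\xi_1,\dots,\xi_n),\qquad
\delta(a\,\xi_I)=\sum_i D_i(a)\,\xi_i\wedge\xi_I,
\]
and $\cC_L^\bullet=\cC^\bullet_f\otimes\cO_L$. We write $H^k(f)$ and $H^k(\cC_L)$ for the cohomology groups of the stalks at the origin. Modulo $\varepsilon^2$ we have
\begin{equation}\label{bracket}
\{f_i+\varepsilon m_i,\,f_j+\varepsilon m_j\}=\varepsilon\,(D_im_j-D_jm_i).
\end{equation}
Hence the functions $f_i+\varepsilon m_i$ define a Lagrangian deformation exactly when $\sum m_i\xi_i$ is a cocycle in $\cC_L^1$, and $\mu(L)=\dim H^1(\cC_L)$.

Where $f$ is a submersion, the $D_i$ form a frame of the relative tangent bundle. We identify the $\xi_i$ with the dual frame. Then $\cC_f^\bullet$ becomes the relative de Rham complex on this locus. In particular, sections of $\cC_f^k$ are meromorphic relative $k$-forms.

\begin{thm}[\cite{Ga}, \cite{GvS2}]\label{finiteness}
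Let $\mathbb B\subset\C^{2n}$ be a sufficiently small open ball around $0$, and let $B\subset\C^n$ be a ball around $0$ that is sufficiently small in terms of $\mathbb B$. For the representative $f:\mathbb B\cap f^{-1}(B)\rightarrow B$, the sheaves $R^kf_*\cC_f^\bullet$ are coherent, and their stalks at $0$ are the modules $H^k(f)$.
\end{thm}

\begin{lem}\label{minimal}
We have $\mu(L)\geq b_1(F)$. If equality holds, then statements \emph{(1)} and \emph{(3)} of Theorem \ref{main} hold.
\end{lem}
\begin{proof}
Over an open set of regular values, the coherent sheaves $R^kf_*\cC_f^\bullet$ carry the Gauss--Manin connection. So they are locally free there, and by base change their fibers are the de Rham cohomology groups of the fibers of $f$. Thus $H^k(f)$ has rank $b_k(F)$.

The stalk $\cC^\bullet_{f,0}$ is a bounded complex of flat $\cO_{\C^n,0}$-modules with finitely generated cohomology. It is therefore quasi-isomorphic to a complex $(K^\bullet,\partial^\bullet)$ of finite free modules whose differentials vanish modulo the maximal ideal. Reducing modulo this ideal gives $K^k\otimes\C=H^k(\cC_L)$. Consequently
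\[
\mu(L)=\rk K^1=b_1(F)+\rk\partial^0+\rk\partial^1 .
\]
If $\mu(L)=b_1(F)$, then $\partial^0=\partial^1=0$. So $H^0(f)=K^0$ and $H^1(f)=K^1$, and $H^2(f)=\ker(K^2\rightarrow K^3)$ is reflexive. For $n=2$ we have $K^3=0$, so that $H^2(f)=K^2$.
\end{proof}

\subsection{A Generic Smoothing}\label{sec1.2}
We put
\[
S=L_{n-1},\qquad Z=\bigcup_{k\leq n-2}L_k,\qquad U=L\setminus Z=L_n\cup S .
\]
The symbol $\Delta$ denotes a small disc.

Suppose that $k$ of the $f_i$ have independent differentials at a point. By the Carath\'eodory--Jacobi--Lie theorem, they are the momenta of a Darboux chart around this point. If $\tau_1,\dots,\tau_k$ are the conjugate coordinates, then all the $f_j$ are independent of $\tau_1,\dots,\tau_k$. At a point of $L_k$, the pyramidal condition then shows that $L_k$ is smooth with coordinates $\tau_1,\dots,\tau_k$. So the Hamiltonian flows are locally transitive on $L_k$.

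\begin{lem}\label{smoothing}
After a linear change of $f_1,\dots,f_n$, the space $X=\{f_1=\dots=f_{n-1}=0\}$, the function $t=f_n|_X$ and the complex $\cC_X^\bullet=\cC_f^\bullet\otimes\cO_X$ have the following properties.
\begin{enumerate}
\item $X$ is a complete intersection of dimension $n+1$, smooth outside $Z$. The function $t$ is a submersion outside $S\cup Z$. Its zero fiber is $L$ and its Milnor fiber is $F$.
\item Near a point of $S$ there are coordinates $(\tau_1,\dots,\tau_{n-1},u,v)$ on $X$ such that $D_i=\partial/\partial\tau_i$ for $i<n$, $S=\{u=v=0\}$, and $t=h(u,v)$, where $h$ has an isolated critical point. The sheaf $\cC_X^1$ is freely generated by the relative forms
\[
d\tau_1,\ \dots,\ d\tau_{n-1},\ \ \xi=\frac{du\wedge dv}{dh}.
\]
\item Near a point of $L_{n-2}$ we have $X\simeq\Delta^{n-2}\times X'$ for a three-dimensional germ $(X',0)$. Here $t$ is pulled back from $X'$, and $Z=\Delta^{n-2}\times\{0\}$.
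\end{enumerate}
\end{lem}
\begin{proof}
The subspace $df(T_xM)\subset\C^n$ is invariant under the flows. So it takes finitely many values for $x\in L$. Choose a line $\ell\subset\C^n$ that lies in none of the proper subspaces among them. By Sard's theorem, we may also require that $\ell$ is a regular value of $[f]:M\setminus L\rightarrow\mathbb P^{n-1}$. Take $\ell$ as the last coordinate axis.

Then $X\setminus L$ is smooth, and $(f_1,\dots,f_{n-1})$ has rank $\min(k,n-1)$ along $L_k$. So $X\setminus Z$ is smooth. Suppose that an irreducible component of the germ $X\cap\operatorname{Crit}(f)$ were not contained in $L$. Then $dt$ would vanish at its general point, so $t$ would be constant on it, and hence zero. This contradiction proves (1).

Statements (2) and (3) follow by restricting the Darboux charts above to $X$. In (2), the field $D_n$ is the sum of the Hamiltonian field of $h$ and an $\cO_X$-linear combination of the $\partial/\partial\tau_i$. This gives the stated basis of $\cC_X^1$.
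\end{proof}

We call $X'$ a \emph{slice}. For $X$ itself we take a Stein representative in a Milnor ball.

\section{Nearby Cycles and Pole Estimates}\label{sec2}
\subsection{An Equivariant Model}\label{sec2.1}
Let $Y_1\rightarrow X$ be a projective resolution on which the total transform of $L$ has simple normal crossings. We use a resolution that is functorial for smooth morphisms \cite{BM}, \cite{Wl}. Thus it is an isomorphism outside $S\cup Z$, and it respects the product decompositions of Lemma \ref{smoothing}.

Let $N\geq2$ be a common multiple of the multiplicities of $t$ on $Y_1$. Let $Y$ be the normalization of the base change of $Y_1$ by $t=s^N$. We write
\[
\pi:Y\rightarrow X,\qquad Y_0=\{s=0\},\qquad Y^\circ=\pi^{-1}(X\setminus Z),\qquad Y_0^\circ=Y_0\cap Y^\circ .
\]
The group $G$ of $N$-th roots of unity acts on $Y$ with quotient $Y_1$. For $k\in\mathbb Z/N$, a superscript $(k)$ denotes the eigenspace on which $G$ acts as it does on $s^k$.

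Let $\cA^p$ be the pullback to $Y$ of the sheaf of relative logarithmic $p$-forms of $t:Y_1\rightarrow\Delta$. It is locally free. With the relative differential we get a complex $\cA^\bullet$, and we set $\cA_0^\bullet=\cA^\bullet/s\cA^\bullet$. We need the following results of Steenbrink, which are local on $Y$.

\begin{thm}[\cite{St}, Section 2]\label{steenbrink}
The space $Y$ has only quotient singularities. The divisor $Y_0$ is reduced and is locally a finite quotient of a normal crossing divisor; if $Y$ is a surface, then $Y_0$ is a nodal curve. The complex $\cA_0^\bullet$ is quasi-isomorphic to the complex of nearby cycles of $s$.
\end{thm}

Since $\pi$ is proper, $\psi:=R\pi_*\cA_0^\bullet$ is the complex of nearby cycles of $t$ on $L$. Hence
\[
H^1(L,\psi)=H^1(F,\C),\qquad H^1(U,\psi)=\mathbb H^1(Y_0^\circ,\cA_0^\bullet).
\]
A closed section of $\cA_0^1$ over an open subset of $Y_0$ has a class in $\mathbb H^1(\cA_0^\bullet)$. This class is zero exactly when the section is the differential of a holomorphic function on that subset.

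\begin{lem}\label{criterion}
The restriction map $H^1(F,\C)\rightarrow H^1(U,\psi)$ is injective. A class lies in its image if it extends locally across every point of $L_{n-2}$.
\end{lem}
\begin{proof}
Since $X\setminus L$ is smooth, $\psi[n]$ is perverse \cite[Section 10.3]{KS}. So $\cH^i_T(\psi)=0$ for $i<c$ whenever $T\subset L$ is a closed analytic subset of codimension at least $c$. Taking $T=Z$ gives the injectivity.

Let $W=U\cup L_{n-2}$. The obstruction to extending a class from $U$ to $W$ lies in
\[
H^2_{L_{n-2}}(W,\psi)=H^0\big(L_{n-2},\cH^2_{L_{n-2}}(\psi)\big),
\]
so it vanishes if it vanishes locally. Finally $H^1(L,\psi)=H^1(W,\psi)$, because $L\setminus W$ has codimension at least $3$.
\end{proof}

We will regard $H^1(F,\C)$ as a subspace of $H^1(U,\psi)$.

\subsection{Estimates in Codimension One}\label{sec2.2}
Near a point $x\in S$, the space $Y$ is the product of $\Delta^{n-1}$ with the model built in the same way from the plane curve germ $h$. In particular $D_1,\dots,D_{n-1}$ lift to $G$-invariant vector fields on $Y^\circ$ that annihilate $s$.

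Let $C_x=\pi^{-1}(x)$, with its reduced structure. It is a projective nodal curve or a point. It is connected, because the surface $h(u,v)=s^N$ is normal. Near $C_x$, the space $Y_0$ is the product of $\Delta^{n-1}$ with the union of $C_x$ and one disc for each branch of $h=0$. So the $C_x$ form a locally trivial analytic family over $S$, and locally
\begin{equation}\label{R1}
R^1\pi_*\cO_{Y_0}=\cO_S\otimes H^1(C_x,\cO).
\end{equation}

\begin{lem}\label{poles}
On $Y^\circ$, we have $s^{N-1}\alpha\in\cA^p$ for every local section $\alpha$ of $\cC_X^p$.
\end{lem}
\begin{proof}
This is clear where $t$ is a submersion. By Lemma \ref{smoothing}(2), it remains to consider the form $\xi$ on the resolution of the $(u,v)$-plane. There, wedging with $dh/h$ identifies relative logarithmic $1$-forms with logarithmic $2$-forms. It sends $t\xi$ to $\pm\,du\wedge dv$. This form is holomorphic, so as a logarithmic form it vanishes along the total transform of $h=0$. Hence $t\xi=s^N\xi$ is a section of $\cA^1$ that vanishes on $Y_0$. Since $Y_0$ is reduced, it is divisible by $s$.
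\end{proof}

\begin{lem}\label{characters}
If $k\not\equiv0$ modulo $N$, then $(\pi_*\cO_{Y_0})^{(k)}$ and $(\pi_*\C_{Y_0})^{(k)}$ vanish on $U$. Consequently
\begin{align*}
H^1(Y_0^\circ,\cO)^{(k)}&=H^0(S,R^1\pi_*\cO_{Y_0})^{(k)},\\
H^1(Y_0^\circ,\C)^{(k)}&=H^0(S,R^1\pi_*\C_{Y_0})^{(k)} .
\end{align*}
\end{lem}
\begin{proof}
The group $G$ fixes the strict transform of $L$ pointwise. So a function with non-trivial character vanishes on it. Such a function is also constant on each $C_x$, and $C_x$ meets the strict transform. Hence it is zero. The last assertion follows from the Leray spectral sequence.
\end{proof}

\section{Extension across Codimension Two}\label{sec3}
In this section we construct two kinds of classes in $H^1(F,\C)$. By Lemma \ref{criterion}, we may work near a point of $L_{n-2}$. There $X=\Delta^{n-2}\times X'$ and $Y=\Delta^{n-2}\times Y'$, and $\psi$ is pulled back from the slice. So a class extends across the point if its restriction to the slice does. We write $L',S',Y_0'$ for the slices of $L,S,Y_0$. The fiber $E\subset Y'$ over $0\in X'$, with its reduced structure, is a projective variety. We shrink $X'$ whenever necessary.

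\subsection{Logarithmic Forms}\label{sec3.1}
\begin{prop}\label{forms}
Let $\beta$ be a meromorphic section of $\cA^1$ on $Y$ that is holomorphic on $Y^\circ$. Assume that $d\beta\in s\cA^2$ on $Y^\circ$. Then the class of $\beta|_{Y_0^\circ}$ in $H^1(U,\psi)$ lies in $H^1(F,\C)$.
\end{prop}
\begin{proof}
Restrict $\beta$ to $Y'$. Let $m\geq0$ be the least integer such that $s^m\beta$ is holomorphic on $Y'$, and let $\gamma\in H^0(Y_0',\cA^1_0)$ be the reduction of $s^m\beta$. It suffices to show that $\gamma$ is closed and that $m=0$.

\medskip
\noindent{\bf Step 1.} We show that $\gamma$ is closed. Since $Y_0'$ is reduced and $\cA_0^2$ is locally free, we may check this at a general point of each irreducible component $T$ of $Y_0'$. If $T\not\subset E$, it holds by assumption.

Suppose that $T\subset E$, so that $T$ is projective. At a general point of $T$, the complex $\cA_0^\bullet$ is the de Rham complex of $T$. Thus $\gamma|_T$ is a meromorphic $1$-form on $T$. Around any point, choose coordinates $z_i$ on the resolution of $X'$ such that $t=z_1^{e_1}\cdots z_r^{e_r}$, with $T$ lying over $z_1=0$. Using the relation $\sum e_i\,d\log z_i=0$, we see that $\cA^1$ is generated by the $d\log z_i$ with $1<i\leq r$ and the $dz_i$ with $i>r$. Therefore $\gamma|_T$ has at most logarithmic poles on a log resolution of $T$ and its boundary. Global logarithmic forms on a smooth projective variety are closed \cite[Corollaire 3.2.14]{De2}. So $d\gamma|_T=0$.

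\medskip
\noindent{\bf Step 2.} Suppose that $m>0$. Then $\gamma\neq0$, but $\gamma$ vanishes outside $E$. By perversity, $H^1(L',\psi)$ injects into $H^1(L'\setminus\{0\},\psi)$. So the class of $\gamma$ is zero, and $\gamma=d\varphi$ for a holomorphic function $\varphi$ on $Y_0'$. This function is constant on every compact component of $Y_0'$. Hence $\gamma$ vanishes on these components as well. So $\gamma=0$, which is a contradiction.
\end{proof}

\subsection{Locally Trivial Families of Nodal Curves}\label{sec3.2}
Let $C$ be a projective nodal curve, with normalization $\widetilde C$ and dual graph $\Gamma$. The groups $H^1(C,\C)$ and $H^1(C,\cO)$ are extensions of $H^1(\widetilde C,\C)$ and $H^1(\widetilde C,\cO)$, respectively, by $H^1(\Gamma,\C)$. So every class in $H^1(C,\cO)$ has a unique preimage in $H^1(C,\C)$ whose pullback to $\widetilde C$ has type $(0,1)$. We call this preimage the \emph{canonical lift}.

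For a locally trivial family $q$ of such curves, $R^1q_*\cO$ is a quotient of the flat bundle $R^1q_*\C\otimes\cO$ by a flat subbundle. So it is flat. Its flat sections are those that are constant in a local trivialization of the family.

\begin{lem}\label{flat}
Let $q:Q\rightarrow\Delta$ be a proper flat family of nodal curves that is locally trivial over $\Delta^*=\Delta\setminus\{0\}$. If a holomorphic section of $R^1q_*\cO_Q$ is flat on $\Delta^*$ and vanishes at $0$, then it is zero.
\end{lem}
\begin{proof}
The sheaf $R^1q_*\cO_Q$ is locally free and commutes with base change. After shrinking $\Delta$, we have $H^1(Q,\C)=H^1(Q_0,\C)$. The map
\[
H^1(Q,\C)\otimes\cO_\Delta\rightarrow R^1q_*\cO_Q
\]
is surjective at $0$, so we may assume that it is surjective. Its kernel is a subbundle. By local triviality this subbundle is constant over $\Delta^*$, and by continuity it is constant over $\Delta$. Thus $R^1q_*\cO_Q$ has a frame over all of $\Delta$ that is flat over $\Delta^*$. The given section has constant coefficients in this frame.
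\end{proof}

\subsection{Classes of the Structure Sheaf}\label{sec3.3}
Let $k\not\equiv0$ modulo $N$, and let $r\in H^1(Y^\circ,\cO)^{(k)}$ be annihilated by $D_1,\dots,D_{n-1}$. By \eqref{R1}, the restrictions $r|_{C_x}$ form a flat section over $S$. Hence their canonical lifts $v_x\in H^1(C_x,\C)$ are locally constant, and they have character $k$. By Lemma \ref{characters}, they define a class
\[
v(r)\in H^1(Y_0^\circ,\C)^{(k)},
\]
whose image in $H^1(Y_0^\circ,\cO)$ is $r|_{Y_0^\circ}$. Let $\rho(r)\in H^1(U,\psi)$ be the image of $v(r)$ under the map $\C\rightarrow\cA_0^\bullet$.

\begin{prop}\label{structure}
The class $\rho(r)$ lies in $H^1(F,\C)$.
\end{prop}
\begin{proof}
We will find a class $c\in H^1(Y',\C)$ such that $c|_{C_x}=v_x$ for all $x\in S'$. By Lemma \ref{characters}, the component $c^{(k)}$ then extends $v(r)|_{Y'_0\setminus E}$ across $E$. This proves the proposition.

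\medskip
\noindent{\bf Step 1.} We show that $r|_{Y'\setminus E}$ extends to a class $\widetilde r\in H^1(Y',\cO)$.

Quotient singularities are rational. So Grauert--Riemenschneider vanishing \cite{Ta} shows that $R\pi_*\omega_{Y'}$ is a single coherent sheaf $\mathcal G$ in degree $0$. Embed $X'$ in some $\C^e$. Relative duality \cite{RRV} gives
\[
R\pi_*\cO_{Y'}\simeq R\mathcal Hom(\mathcal G,\cO_{\C^e})[e-3].
\]
Near $0$, the right-hand side is a bounded complex of free modules in degrees at least $3-e$. The local cohomology of $\cO_{\C^e}$ at a point vanishes in degrees less than $e$. Hence $H^i_E(Y',\cO)=0$ for $i<3$. The case $i=2$ gives the extension.

\medskip
\noindent{\bf Step 2.} We construct $c$.

For every projective variety $V$ there is a functorial map $H^1(V,\cO)\rightarrow\operatorname{Gr}^0_FH^1(V,\C)$, compatible with the natural maps from $H^1(V,\C)$; see \cite{DB}. Here $\operatorname{Gr}_F$ refers to the Hodge filtration. This map is an isomorphism when $V$ is a nodal curve. In Deligne's splitting of the mixed Hodge structure on $H^1(E,\C)$ \cite{De2}, \cite{De3}, the summand $I^{0,0}\oplus I^{0,1}$ maps isomorphically to $\operatorname{Gr}^0_F$. Let $c$ be the element of this summand with the same image as $\widetilde r|_E$. By functoriality, for every morphism from a projective nodal curve to $E$,
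\begin{equation}\label{lift}
\text{the pullback of $c$ is the canonical lift of the pullback of $\widetilde r$.}
\end{equation}
After shrinking $X'$, we may regard $c$ as a class in $H^1(Y',\C)$.

\medskip
\noindent{\bf Step 3.} We degenerate the curves $C_x$ into $E$.

The set $S'\cup\{0\}$ is a curve germ, unless $S'$ is empty. Parametrize one of its branches by $\Delta$. We may assume that the $C_x$ over this branch are not points. After a finite base change, the monodromy fixes each component of $C_x$ and each branch of $C_x$ at a node. Then the normalization of the family over $\Delta^*$ is a disjoint union of families of smooth curves, with sections marking the preimages of the nodes.

By semistable reduction, after another base change and blowing up, these extend to semistable families $P_j\rightarrow\Delta$ that map to $Y'$, and in which the sections are disjoint and avoid the nodes. Gluing the sections in pairs gives a flat family of nodal curves $P\rightarrow\Delta$, together with a map $P\rightarrow Y'$. The fibers over $\Delta^*$ are the curves $C_x$, and the central fiber maps to $E$.

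Each $P_j$ is locally trivial over $\Delta^*$, so its monodromy on $H^1$ has finite order. This monodromy is also unipotent, so it is trivial. Hence the central fiber of $P_j$ has compact type.

\medskip
\noindent{\bf Step 4.} We show that $c|_{C_x}=v_x$.

The difference between $\widetilde r$ and the image of $c$ in $H^1(Y',\cO)$ gives a section of $R^1q_*\cO$ for the family $q:P\rightarrow\Delta$. It is flat on $\Delta^*$, and it vanishes at $0$ by \eqref{lift}. By Lemma \ref{flat}, the class $c|_{C_x}$ is a preimage of $r|_{C_x}$.

Now consider the complex conjugate $\bar c$. By \eqref{lift}, it has type $(1,0)$ on each component of the central fiber of $P_j$. This fiber has compact type, so $\bar c$ maps to zero in its $H^1(\cO)$. By Lemma \ref{flat}, $\bar c$ has type $(1,0)$ on every smooth fiber of $P_j$. Thus $c$ has type $(0,1)$ on the normalization of $C_x$, and $c|_{C_x}$ is the canonical lift.
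\end{proof}

\section{The Codimension of the Singular Fiber}\label{sec4}
\subsection{The Upper Bound}\label{sec4.1}
\begin{prop}\label{upper}
We have $\mu(L)\leq b_1(F)$.
\end{prop}
\begin{proof}
Choose cocycles representing a basis of $H^1(\cC_L)$, and lift them to $\cC^1_X$. We may assume that the lifts are defined on all of $X$. Let $V$ be their span. Thus $\dim V=\mu(L)$, and $\delta\alpha\in t\,\cC_X^2$ for all $\alpha\in V$. Let
\[
\epsilon:H^1(U,\psi)\rightarrow H^1(Y_0^\circ,\cO)
\]
be induced by the projection $\cA_0^\bullet\rightarrow\cO_{Y_0}$. We will find a subspace $V_+\subset V$ such that
\begin{align}
\dim V/V_+&\leq\dim\big(H^1(F,\C)\cap\ker\epsilon\big),\label{first}\\
\dim V_+&\leq\dim\epsilon\big(H^1(F,\C)\big).\label{second}
\end{align}
The proposition follows by adding these inequalities.

\medskip
\noindent{\bf Step 1.} We define $V_+$ and prove \eqref{first}. For $0\leq j\leq N-1$, set
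\[
V_j=\{\alpha\in V:\ s^j\alpha\text{ is a holomorphic section of }\cA^1\text{ on }Y^\circ\}.
\]
By Lemma \ref{poles}, we have $V_{N-1}=V$, and $d\alpha\in s\cA^2$ on $Y^\circ$ for every $\alpha\in V$. So Proposition \ref{forms} gives linear maps
\[
\sigma_j:V_j\rightarrow H^1(F,\C)\cap\ker\epsilon,\qquad \alpha\mapsto\big[s^j\alpha|_{Y_0^\circ}\big].
\]
The image of $\sigma_j$ has character $j$, so the sum of the images is direct.

Let $j\geq1$ and $\sigma_j(\alpha)=0$. Then $s^j\alpha|_{Y_0^\circ}=d\varphi$, and we can take $\varphi$ of character $j$. By Lemma \ref{characters}, $\varphi=0$. This means that $\alpha\in V_{j-1}$. Hence $\ker\sigma_j=V_{j-1}$ for $j\geq1$, and \eqref{first} holds with $V_+=\ker\sigma_0$.

\medskip
\noindent{\bf Step 2.} Put $\mathbf M^{(k)}=H^1(Y^\circ,\cO)^{(k)}$, and let $\mathbf R^{(k)}\subset\mathbf M^{(k)}$ be the common kernel of $D_1,\dots,D_{n-1}$. We show that $\mathbf M^{(0)}=0$ and that $V_+$ injects into $\mathbf R^{(N-1)}$.

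The space $X$ is Stein and Cohen--Macaulay, and $Z$ has codimension at least $3$ in it. By Scheja's theorem \cite{Sch},
\[
H^0(X\setminus Z,\cO)=H^0(X,\cO),\qquad H^1(X\setminus Z,\cO)=0 .
\]
Since $Y^\circ/G\rightarrow X\setminus Z$ is a proper modification of manifolds, it follows that $H^0(Y^\circ,\cO)^{(0)}=H^0(X,\cO)$ and $\mathbf M^{(0)}=0$. Multiplication by $s$ on $\cO_Y$ gives exact sequences
\begin{equation}\label{les}
H^0(Y^\circ,\cO)^{(k)}\rightarrow H^0(Y_0^\circ,\cO)^{(k)}\xrightarrow{\ \partial\ }\mathbf M^{(k-1)}\xrightarrow{\ s\ }\mathbf M^{(k)}\rightarrow H^1(Y_0^\circ,\cO)^{(k)},
\end{equation}
and all these maps commute with $D_1,\dots,D_{n-1}$.

For $\alpha\in V_+$, write $\alpha|_{Y_0^\circ}=d\varphi_\alpha$, where $\varphi_\alpha$ is $G$-invariant and depends linearly on $\alpha$. Then $D_i\varphi_\alpha$ is the restriction of the function $\alpha(D_i)\in H^0(X,\cO)$. So $\partial\varphi_\alpha\in\mathbf R^{(N-1)}$.

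Suppose that $\partial\varphi_\alpha=0$. Then $\varphi_\alpha$ is the restriction of some $g\in H^0(X,\cO)$. The section $\alpha-\delta g$ of $\cC_X^1$ vanishes on $L_n$, hence on the reduced space $L$. So $\alpha$ has trivial class in $H^1(\cC_L)$, and $\alpha=0$ by the choice of $V$.

\medskip
\noindent{\bf Step 3.} We prove \eqref{second}. Let $1\leq k\leq N-1$. By \eqref{les} and Lemma \ref{characters}, the map $s:\mathbf M^{(k-1)}\rightarrow\mathbf M^{(k)}$ is injective. It follows that $\mathbf R^{(k)}\cap s\mathbf M^{(k-1)}=s\mathbf R^{(k-1)}$. So restriction induces an injection
\[
\mathbf R^{(k)}/s\mathbf R^{(k-1)}\hookrightarrow H^1(Y_0^\circ,\cO)^{(k)} .
\]
It sends $r$ to $\epsilon(\rho(r))$, which lies in $\epsilon(H^1(F,\C))$ by Proposition \ref{structure}. The images for different $k$ have different characters, and $\mathbf R^{(0)}=0$. Therefore
\[
\dim V_+\leq\dim\mathbf R^{(N-1)}=\sum_{k=1}^{N-1}\dim\mathbf R^{(k)}/s\mathbf R^{(k-1)}\leq\dim\epsilon\big(H^1(F,\C)\big).\qedhere
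\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec4.2}
Proposition \ref{upper} and Lemma \ref{minimal} give $\mu(L)=b_1(F)$, as well as statements (1) and (3). It remains to prove (2). We follow the pattern of \cite{GvS2}: an obstruction that lies in a torsion-free module can be tested on the smooth fibers.

Let $A'\rightarrow A$ be a surjection of local Artin $\C$-algebras whose kernel $\C\varepsilon$ is one-dimensional.

\begin{lem}\label{commuting}
Every deformation of $(f_1,\dots,f_n)$ to commuting elements of $\cO_{M,0}\otimes A$ lifts to commuting elements of $\cO_{M,0}\otimes A'$.
\end{lem}
\begin{proof}
Choose any lift $g=(g_1,\dots,g_n)$, and write $\{g_i,g_j\}=\varepsilon\,o_{ij}$. By the Jacobi identity, $o=\sum_{i<j}o_{ij}\,\xi_i\wedge\xi_j$ is a cocycle. By \eqref{bracket}, we must show that its class in $H^2(f)$ is zero.

This module is torsion-free by (1). Take a representative as in Theorem \ref{finiteness}, so small that $g$ is defined on it and $R^2f_*\cC_f^\bullet$ is torsion-free. It is then enough to find a commuting lift on $O=f^{-1}(B')$, where $B'\subset B$ is a ball of regular values.

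On the Stein manifold $O$ the map $f$ is a submersion. So $g=\Phi^*f$ for an automorphism $\Phi$ over $A'$ that reduces to the identity. As $\Phi$ is the exponential of a nilpotent vector field, Cartan's formula gives $(\Phi^{-1})^*\omega=\omega+d\lambda$ for some $1$-form $\lambda$ with coefficients in the maximal ideal of $A'$. The $g_i$ commute exactly when $\lambda$ is closed along the fibers of $f$. By assumption, this holds modulo $\varepsilon$. The condition is linear, so a vector space splitting of $A'\rightarrow A$ gives $\lambda=\lambda_0+\varepsilon\lambda_1$, with $\lambda_0$ closed along the fibers. Let $\eta$ be the vector field dual to $\lambda_1$ under $\omega$. Composing $\Phi$ with $\exp(\pm\varepsilon\eta)$ replaces $\lambda$ by $\lambda_0$ and leaves $g$ unchanged modulo $\varepsilon$. This is the required lift.
\end{proof}

Write $\mu=\mu(L)$. By (1), there are cocycles $m^1,\dots,m^\mu\in\cC^1_{f,0}$ that restrict to a basis of $H^1(\cC_L)$. We view them as $n$-tuples of functions. The components of $f+\sum_az_am^a$ commute modulo $(z_1,\dots,z_\mu)^2$. By Lemma \ref{commuting}, they extend to a commuting $n$-tuple $\mathbf f$ in $\cO_{M,0}[[z_1,\dots,z_\mu]]$.

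We claim that every Lagrangian deformation of $L$ over a local Artin algebra is induced from $\{\mathbf f=0\}$, up to a symplectic automorphism that reduces to the identity. We argue by induction on the length, and take a deformation over $A'$ for which the claim holds over $A$. The automorphism over $A$ is the exponential of a Hamiltonian vector field, so it lifts to $A'$. The values of the $z_a$ lift as well. Thus we may assume that the ideal is generated by the components of $\mathbf f(z)+\varepsilon m$, for some $n$-tuple $m$ in $\cO_{M,0}$. The ideal is closed under the bracket, so $m$ is a cocycle in $\cC_L^1$ by \eqref{bracket} and flatness. Write
\[
m\equiv\sum_ac_am^a+\delta w\pmod{f_1,\dots,f_n},\qquad c_a\in\C,\ w\in\cO_{M,0}.
\]
We absorb the first term by replacing $z_a$ with $z_a+c_a\varepsilon$, and the second by the Hamiltonian automorphism of $\varepsilon w$. Multiples of the $\varepsilon f_i$ do not change the ideal. This proves the claim.

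In particular, every Lagrangian deformation is cut out by commuting functions. The induction step shows that $\{\mathbf f=0\}$ is formally versal, and its Kodaira--Spencer map is bijective by construction. So it is semi-universal, and Theorem \ref{main} is proved.\qed

\subsection{Examples}\label{sec4.3}
The first example gives a simple way to check the hypothesis of Theorem \ref{main}. The second shows that the conclusion can fail without it.

\begin{example}\label{ex1}
Let $n=2$. Suppose that $f_1$ has an isolated critical point and that $L$ is reduced. Then $L_0\subset\{0\}$ and $\dim L_1\leq1$, so $f$ is pyramidal. This applies to $f_1=p_1^2+p_2^2+W(q_1,q_2)$, for any potential $W$ with an isolated critical point, and to any second integral for which $L$ is a reduced surface. For all these systems, $H^1(f)$ and $H^2(f)$ are free, and both Betti numbers of $F$ can be computed on the singular fiber.
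\end{example}

\begin{example}\label{ex2}
Let $\omega=dx_1\wedge dy_1+dx_2\wedge dy_2$ and
\[
f_1=x_1y_1+x_2y_2,\qquad f_2=x_1y_2 .
\]
These functions commute, and $L$ is supported on three planes. The differential $df_2$ vanishes on the plane $x_1=y_2=0$, so $f$ is not pyramidal. A general fiber is isomorphic to $\C^*\times\C$, and so $b_1(F)=1$ by homogeneity.

We have $\delta\xi_1=0$ and $\delta(x_1y_1\,\xi_1)=\pm f_2\,\xi_1\wedge\xi_2$. Hence $\xi_1$ and $x_1y_1\,\xi_1$ are cocycles in $\cC_L^1$. The coefficient of $\xi_1$ in a coboundary has the form $D_1g$, so its average under the circle action generated by $f_1$ is zero. On the other hand, $1$ and $x_1y_1$ are invariant and linearly independent in $\cO_{L,0}$. Therefore $\mu(L)\geq2>b_1(F)$.
\end{example}

\end{document}
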